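\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{lmodern,microtype,enumitem,titlesec}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[hang]{\centering\large\scshape}{\thesection}{1em}{}
\titleformat{\subsection}[hang]{\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{}{0pt}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{defin}{Definition}

\newcommand{\acrit}{\alpha_{\mathrm{crit}}}
\newcommand{\Oh}{\mathcal{O}}

\title{A short proof of the sharp lifespan bounds for plane-symmetric fluids on decelerated spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
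We consider plane-symmetric relativistic fluids with $p=K\rho$, $0<K<\frac13$, on a spatially flat spacetime with scale factor $t^\alpha$. Ofner and Oliynyk proved that arbitrarily small data can form shocks if $\alpha\le\acrit=\frac{2}{3(1-K)}$, with a lifespan that is polynomial below this threshold and exponential at it. We give a short proof that treats both regimes at once. In logarithmic time, a weighted gradient solves the constant-coefficient equation $y'=y^2+ry$ up to errors that amount to a small shift of $y$ and a small change of time scale. The lifespan is then read off from one integral, and a sine wave serves as initial datum. At the critical rate the argument also improves the known result: the data are small in every Sobolev space, and not only in $H^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The expansion of a cosmological spacetime damps the motion of the matter in it, while the nonlinearity of the fluid equations steepens sound waves. Whether a nearly homogeneous fluid stays smooth depends on which effect is stronger. A basic model for this question is given by the \emph{relativistic Euler equations} with a linear equation of state,
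\begin{equation}\label{eq:euler}
\nabla_\mu\big((\rho+p)u^\mu u^\nu+p\,g^{\mu\nu}\big)=0,\qquad g(u,u)=-1,\qquad p=K\rho,
\end{equation}
on the fixed background
\[
[t_0,\infty)\times\mathbb{T}^3,\qquad g=-dt^2+t^{2\alpha}\delta_{ij}\,dx^i dx^j .
\]
We take $0<K<\frac13$ and $0<\alpha<1$, so that the expansion is decelerated. The fluid at rest is nonlinearly stable if $\alpha$ exceeds
\[
\acrit=\frac{2}{3(1-K)},
\]
see \cite{FMOOW,FOOW}. For $\alpha\le\acrit$, the numerical experiments of \cite{FMOOW} indicated that small plane-symmetric perturbations form shocks. Ofner and Oliynyk \cite[Theorem 1]{OO} proved this for suitable data and bounded the lifespan from both sides. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Prior and related results}

\subsubsection{Accelerated and linear expansion}
Brauer, Rendall and Reula \cite{BRR} discovered, in a Newtonian setting, that fast expansion can prevent singularities in a fluid. For $0<K<\frac13$, relativistic stability theorems include \cite{RodSpeck,Speck} for accelerated expansion and \cite{FOW} for linear expansion. Radiation, $K=\frac13$, forms shocks for every $\alpha\le1$ \cite{Speck}.

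\subsubsection{Riccati equations}
Lax \cite{Lax} introduced the integrating factor that gives the derivative of a Riemann invariant its own Riccati equation along characteristics. Rendall and St\aa hl \cite{RS} treated balance laws, including plane-symmetric relativistic fluids, by adding a second correction for the source. Sugiyama \cite{Sug} studied the $p$-system on the line with damping $\lambda/(1+t)$. For small and sufficiently steep data of size $\epsilon$ he obtained lifespans of order $\epsilon^{-2/(2-\lambda)}$ if $\lambda<2$ and $e^{C/\epsilon}$ if $\lambda=2$. In his argument the forcing term of the Riccati equation vanishes at $\lambda=2$. This value corresponds to $\acrit$ in conformal time, and the cancellation in Lemma \ref{lem:identity} below is a relativistic counterpart of his.

\subsubsection{Decelerated expansion}
The proof in \cite{OO} derives a Riccati equation of the kind found in \cite{RS} and estimates its three time-dependent coefficients. It then applies two ODE lemmas adapted from \cite{Hor}, separately for $\alpha<\acrit$ and $\alpha=\acrit$. The forcing term is estimated to first order in the amplitude. At the critical rate this requires a second family of data, whose amplitude is of the order of the square of the slope, and smallness is obtained only in $H^2$.

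We also use Lax's factor, and we keep two observations from \cite{OO}: the amplitude obeys a maximum principle, and the source is an affine function of the characteristic speed. Both are proved below. The simplification comes from two further points. First, with a scale-invariant gradient and logarithmic time, the leading part of the equation has constant coefficients. Second, Lax's factor is determined only up to a function of one Riemann invariant, and we choose this function so that the forcing becomes quadratic at the critical rate. All errors can then be absorbed into an equation that is solved by separation of variables. The two ODE lemmas, the separate critical argument and the second family of data are no longer needed.

\subsection{Main results}

The results concern the Riemann invariants $R=(R_+,R_-)$, which solve the system \eqref{eq:system} below. This is the system for which \cite[Theorem 1]{OO} is stated. We set
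\begin{equation}\label{eq:r}
r=1-\tfrac32\alpha(1-K),
\end{equation}
so that $r>0$ for $\alpha<\acrit$ and $r=0$ for $\alpha=\acrit$.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le\acrit$ and $t_0\ge1$. There are an integer $N\ge1$ and positive numbers $\delta_n\to0$ such that the solutions $R_n$ of \eqref{eq:system} with data
\begin{equation}\label{eq:data}
\mathring R_n(x)=\Big(-\frac{\delta_n}{N}\sin Nx,\ 0\Big)
\end{equation}
at $t=t_0$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The lifespan $T_n$ of the classical solution is finite.
\item $\lim_{t\to T_n}\|\partial_xR_n(t)\|_{L^\infty}=\infty$.
\item $\|R_n(t)\|_{L^\infty}\le\delta_n/N$ for $t_0\le t<T_n$.
\item With positive constants independent of $n$,
\begin{alignat*}{2}
c_1\delta_n^{-1/r}&\le T_n\le c_2\delta_n^{-1/r}&\qquad&\text{if }\alpha<\acrit,\\
c_3e^{c_5/\delta_n}&\le T_n\le c_4e^{\tilde c_5/\delta_n}&&\text{if }\alpha=\acrit.
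\end{alignat*}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{OO}]
The data \eqref{eq:data} are smooth and nonzero, and $\|\partial_x\mathring R_n\|_{L^\infty}=\delta_n$. For every $s$, the norm $\|\mathring R_n\|_{H^s}$ is a constant multiple of $\delta_n$. Theorem \ref{thm:main} therefore contains \cite[Theorem 1]{OO} and removes its restriction to $s=2$ at the critical rate.
\end{remark}

We deduce Theorem \ref{thm:main} from a comparison with the equation $y'=f(y)$, where $f(y)=y^2+ry$. Its solution with initial value $y>0$ blows up after the time
\begin{equation}\label{eq:Phi}
\Phi(y)=\int_y^\infty\frac{dz}{f(z)}=
\begin{cases}
\frac1r\log\big(1+\frac ry\big)&\text{if }r>0,\\[2pt]
\frac1y&\text{if }r=0.
\end{cases}
\end{equation}
For data $\mathring R$ we measure the amplitude, the slope and the largest compression by
\[
\epsilon=\|\mathring R\|_{L^\infty},\qquad
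d=\kappa\|\mathring R'\|_{L^\infty},\qquad
d_*=\kappa\max_{S^1}\max\{-\mathring R_+',\mathring R_-'\},
\qquad\text{where }\kappa=\tfrac{1-K}{2}\,t_0^{1-\alpha}.
\]

\begin{theorem}\label{thm:bounds}
There is a constant $C>0$, depending only on $K$, with the following property. Let $0<\alpha\le\acrit$ and $t_0\ge1$, and let $\mathring R$ be smooth data with $0<C\epsilon<1$ and $d\le1$. Then the solution $R$ and its lifespan $T$ satisfy:
\begin{enumerate}[label=(\alph*)]
\item $\|R(t)\|_{L^\infty}\le\epsilon$ for $t_0\le t<T$.
\item $\displaystyle\log\frac{T}{t_0}\ge\frac{\Phi(d+C\epsilon)}{1+C\epsilon}$. If $T<\infty$, then $\lim_{t\to T}\|\partial_xR(t)\|_{L^\infty}=\infty$.
\item If $d_*>C\epsilon$, then $\displaystyle\log\frac{T}{t_0}\le\frac{\Phi(d_*-C\epsilon)}{1-C\epsilon}$.
\end{enumerate}
\end{theorem}

\subsection{Overview of this article}

\begin{itemize}
\item Sections \ref{sec:notation} and \ref{sec:equations} fix the notation and recall the equations and their local theory. Local existence and continuation are the only results we use without proof.
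\item Section \ref{sec:riccati} derives an exact equation for the weighted gradient.
\item Section \ref{sec:estimates} bounds the amplitude and compares this equation with $y'=f(y)$.
\item Section \ref{sec:proofbounds} integrates the comparison to prove Theorem \ref{thm:bounds}.
\item Section \ref{sec:proofmain} inserts the data \eqref{eq:data} to prove Theorem \ref{thm:main}.
\end{itemize}

\section{Notation and definitions}\label{sec:notation}

We write $S^1=\mathbb{R}/2\pi\mathbb{Z}$. The length of the circle affects only which frequencies $N$ are allowed in \eqref{eq:data}. The norm of a pair of functions is the larger of their two norms. From now on $0<\alpha\le\acrit$, and
\[
c=\sqrt K,\qquad b=\tfrac{\alpha}{2}(1-3K).
\]
Then $0<b<1$, $0\le r<1$, and $r=1-\alpha-b$. The symbol $\Oh(A)$ denotes a quantity bounded in absolute value by $A$ times a constant that depends only on $K$. The function $\Phi$ is positive and decreasing, with
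\begin{equation}\label{eq:Phiprop}
\Phi'=-1/f,\qquad \Phi(y)\le 1/y .
\end{equation}

\section{The relativistic Euler equations in plane-symmetry}\label{sec:equations}

\subsection{Riemann invariants}

In a plane-symmetric solution, $u^y=u^z=0$, and $\rho$ and $u^x$ depend only on $(t,x)$. Given $\rho_0>0$, write
\[
\rho=\rho_0\,(t/t_0)^{-3\alpha(1+K)}e^{L},\qquad u^x=t^{-\alpha}\sinh\theta,\qquad R_\pm=\frac{c}{1+K}L\pm\theta .
\]
The fluid at rest is $R=0$. As in \cite[Section 3]{OO}, the equations \eqref{eq:euler}, multiplied by $t$, take the form
\begin{equation}\label{eq:system}
X_\pm R_\pm=\mp\frac{2bv}{1\pm cv},\qquad
X_\pm=t\partial_t+t^{1-\alpha}\lambda_\pm\partial_x,\qquad
\lambda_\pm=\frac{v\pm c}{1\pm cv},
\end{equation}
where $v=\tanh\theta$ and $\theta=\frac12(R_+-R_-)$. The integral curves of $X_\pm$ are the \emph{characteristics}. Along them, $X_\pm$ is the derivative with respect to $\log t$.

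The system is invariant under the reflection
\begin{equation}\label{eq:reflection}
R_\pm(t,x)\longmapsto R_\mp(t,-x),
\end{equation}
which changes the sign of $\theta$ and exchanges the two families of characteristics.

\subsection{Local theory}

The system \eqref{eq:system} is diagonal, hence symmetric hyperbolic, and its coefficients are smooth for all $R\in\mathbb{R}^2$ and $t>0$. The standard theory \cite[Chapter 16, Section 1]{Taylor} gives the following.

\begin{prop}[Existence and continuation]\label{prop:local}
For smooth data at $t_0$ there are a lifespan $T\in(t_0,\infty]$ and a unique classical solution $R$ of \eqref{eq:system} on $[t_0,T)\times S^1$. It is smooth, and if $T<\infty$, then $\limsup_{t\to T}\|R(t)\|_{W^{1,\infty}}=\infty$.
\end{prop}

\section{Derivation of a Riccati-type equation}\label{sec:riccati}

The source and the speed of the $+$ family are expressed by one function of $\theta$. With
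\[
h(\theta)=\frac{v}{1+cv},\qquad h'(\theta)=\frac{1-v^2}{(1+cv)^2},
\]
we have
\begin{equation}\label{eq:h}
X_+R_+=-2bh,\qquad \lambda_+=c+(1-K)h .
\end{equation}

\begin{defin}
The \emph{scaled gradients} $q_\pm$ and the \emph{weighted gradients} $w_\pm$ are
\[
q_\pm=\mp\frac{1-K}{2}\,t^{1-\alpha}\partial_xR_\pm,\qquad w_\pm=b+e^{\phi_\pm}(q_\pm-b),
\]
where
\[
\phi_\pm=-(1-K)\left(\frac{R_++R_-}{4c}+\int_0^{\pm\theta}h(z)\,dz\right).
\]
\end{defin}

The reflection \eqref{eq:reflection} exchanges $(q_+,w_+)$ with $(q_-,w_-)$, so it suffices to compute for the $+$ family.

\begin{lem}\label{lem:identity}
Every smooth solution of \eqref{eq:system} satisfies
\begin{equation}\label{eq:identity}
X_+w_+=e^{\phi_+}\Big[f(q_+)+(q_+-b)\big((h'-1)q_++(1-K)bh^2\big)\Big].
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{eq:h} in $x$ gives $X_+\partial_xR_+=2(q_+-b)\,\partial_xh$. Since $(1-K)t^{1-\alpha}\partial_x\theta=-(q_++q_-)$, it follows that
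\begin{equation}\label{eq:Xq}
X_+q_+=(1-\alpha)q_++h'\,(q_++q_-)(q_+-b).
\end{equation}
Next, $\lambda_+-\lambda_-=2c(1-v^2)/(1-Kv^2)$, and therefore
\[
X_+R_-=X_-R_-+t^{1-\alpha}(\lambda_+-\lambda_-)\partial_xR_-
=\frac{2bv}{1-cv}+\frac{4c}{1-K}\,\frac{1-v^2}{1-Kv^2}\,q_- .
\]
Multiplying by $1-2ch=\frac{1-cv}{1+cv}$ yields $(1-2ch)X_+R_-=2bh+\frac{4c}{1-K}h'q_-$. By the chain rule and \eqref{eq:h},
\begin{equation}\label{eq:Xphi}
X_+\phi_+=-\frac{1-K}{4c}\Big[(1+2ch)X_+R_++(1-2ch)X_+R_-\Big]=(1-K)bh^2-h'q_- ,
\end{equation}
because the two terms $\mp2bh$ cancel. Now insert \eqref{eq:Xq} and \eqref{eq:Xphi} into
\[
X_+w_+=e^{\phi_+}\big[X_+q_++(q_+-b)X_+\phi_+\big].
\]
The terms containing $q_-$ cancel, and $(1-\alpha)q_++q_+(q_+-b)=f(q_+)$.
\end{proof}

\begin{remark}[Choice of the weight]
Adding a function of $R_+$ to $\phi_+$ would still remove $q_-$. Our choice is made so that \eqref{eq:Xphi} has no term linear in $h$. This is what allows amplitude and slope to be comparable when $r=0$.
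\end{remark}

\section{Preliminary estimates}\label{sec:estimates}

In this section $R$ is the solution with smooth data $\mathring R$, and $\epsilon=\|\mathring R\|_{L^\infty}$.

\subsection{The amplitude}

\begin{lem}\label{lem:amplitude}
$\|R(t)\|_{L^\infty}\le\epsilon$ for all $t\in[t_0,T)$.
\end{lem}

\begin{proof}
The system reads $X_\pm R_\pm=\gamma_\pm(R_\mp-R_\pm)$, where $\gamma_\pm=\frac{b}{1\pm cv}\frac{\tanh\theta}{\theta}$ is positive and continuous. Fix $t_1<T$, and let $m$ be the maximum of $|R_+|$ and $|R_-|$ on $[t_0,t_1]\times S^1$. On this set, for $\sigma\in\{1,-1\}$,
\[
X_\pm(m-\sigma R_\pm)=\gamma_\pm(\sigma R_\pm-\sigma R_\mp)\ge-\gamma_\pm(m-\sigma R_\pm).
\]
If $m>\epsilon$, the four functions $m-\sigma R_\pm$ are positive at $t_0$, and so they stay positive along their characteristics. This is impossible, since the maximum $m$ is attained.
\end{proof}

\subsection{Comparison with the model equation}

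\begin{lem}\label{lem:comparison}
There is a constant $B\ge1$, depending only on $K$, such that the following holds whenever $\eta\coloneqq B\epsilon\le\frac14$. For either sign, $(X,q,w)=(X_\pm,q_\pm,w_\pm)$ satisfies
\begin{align}
|w-q|&\le\eta\,(1+|q|),\label{eq:wq}\\
|Xw|&\le(1+\eta)\,f(|w|+\eta),\label{eq:upper}\\
Xw&\ge(1-\eta)\,f(w-2\eta)\qquad\text{wherever }w>2\eta.\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
We treat the $+$ sign and may assume $\epsilon\le1$. By Lemma \ref{lem:amplitude}, the quantities $h$, $h'-1$ and $\phi=\phi_+$ are $\Oh(\epsilon)$. The identities
\[
w-q=(e^{\phi}-1)(q-b)=(1-e^{-\phi})(w-b)
\]
give \eqref{eq:wq} for large $B$. They also give $w-q=\Oh(\epsilon)(1+|w|)$, and hence $q=\Oh(\epsilon+|w|)$. Together with \eqref{eq:identity}, this shows
\begin{align*}
Xw-f(q)&=\Oh(\epsilon)(\epsilon+|q|+q^2)=\Oh(\epsilon)(\epsilon+|w|+w^2),\\
f(q)-f(w)&=(q-w)(q+w+r)=\Oh(\epsilon)(1+|w|)(r+\epsilon+|w|).
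\end{align*}
Adding these and taking $B$ large, we obtain
\begin{equation}\label{eq:error}
|Xw-f(w)|\le\eta\,(r+\eta+|w|+w^2).
\end{equation}
Since $|f(w)|\le f(|w|)$ and $f(|w|+\eta)=f(|w|)+\eta(r+\eta+2|w|)$, we get $|Xw|\le f(|w|+\eta)+\eta w^2$, which implies \eqref{eq:upper}.

Finally, let $y=w-2\eta>0$. Then $f(w)=f(y)+\eta(2r+4\eta+4y)$. As $\eta\le\frac14$, the right-hand side of \eqref{eq:error} is at most $\eta(r+4\eta+2y+y^2)$. Thus $Xw\ge f(y)-\eta y^2$, which implies \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:proofbounds}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Take $C=4B$, so that $C\epsilon=4\eta<1$. Part (a) is Lemma \ref{lem:amplitude}. At $t=t_0$ the maximum of $|q_\pm|$ over $S^1$ and both signs is $d\le1$, and the maximum of $q_\pm$ is $d_*$. By \eqref{eq:wq}, $|w_\pm-q_\pm|\le2\eta$ at that time.

\textbf{The lower bound.}
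By \eqref{eq:Phiprop} and \eqref{eq:upper}, along every characteristic the function $\Phi(|w|+\eta)$ is Lipschitz in $\log t$ with constant $1+\eta$. Let $M(t)=\|(w_+,w_-)(t)\|_{L^\infty}$. Following a characteristic backwards from a point where $M(t)$ is attained, we find
\[
\Phi(M(t_1)+\eta)\le\Phi(M(t)+\eta)+(1+\eta)\log\frac{t}{t_1}\qquad\text{for }t_0\le t_1\le t<T.
\]
If $T=\infty$, there is nothing to prove. Otherwise, Proposition \ref{prop:local}, part (a) and \eqref{eq:wq} show that $M(t)\to\infty$ along a sequence $t\to T$. Hence
\[
\Phi(M(t_1)+\eta)\le(1+\eta)\log\frac{T}{t_1}\qquad\text{for all }t_1\in[t_0,T).
\]
For $t_1=t_0$ we have $M(t_0)\le d+2\eta$, and this gives the lifespan bound in (b). As $t_1\to T$, the right-hand side tends to zero, so $M(t_1)\to\infty$. By \eqref{eq:wq}, $\|\partial_xR(t_1)\|_{L^\infty}\to\infty$ as well.

\textbf{The upper bound.}
Choose a sign and a point at which $q_\pm(t_0,\cdot)=d_*$, and follow the corresponding characteristic. Initially $w-2\eta\ge d_*-4\eta>0$. By \eqref{eq:lower}, $w$ increases, so $w-2\eta$ stays positive and $X\Phi(w-2\eta)\le-(1-\eta)$. Therefore
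\[
0<\Phi(w-2\eta)\le\Phi(d_*-4\eta)-(1-\eta)\log\frac{t}{t_0}\qquad\text{for all }t\in[t_0,T),
\]
which proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $N\ge2C/\kappa$, and let $\delta_n=1/(\kappa n)$ for $n\ge1$. The data \eqref{eq:data} have
\[
\epsilon=\delta_n/N,\qquad d=d_*=\kappa\delta_n\le1,\qquad C\epsilon\le d/2 .
\]
Theorem \ref{thm:bounds} gives (i), (ii) and (iii), together with
\[
(1-d)\,\Phi(3d/2)\le\log\frac{T_n}{t_0}\le(1+d)\,\Phi(d/2).
\]
Since $\Phi(y)\le1/y$, it follows that
\[
t_0\,e^{-1}e^{\Phi(3d/2)}\le T_n\le t_0\,e^{2}e^{\Phi(d/2)} .
\]
By \eqref{eq:Phi}, this yields
\begin{alignat*}{2}
\frac{t_0}{e}\Big(\frac{2r}{3\kappa\delta_n}\Big)^{1/r}&\le T_n\le t_0e^2\Big(\frac{3}{\kappa\delta_n}\Big)^{1/r}&\qquad&\text{if }r>0,\\
\frac{t_0}{e}\exp\Big(\frac{2}{3\kappa\delta_n}\Big)&\le T_n\le t_0e^2\exp\Big(\frac{2}{\kappa\delta_n}\Big)&&\text{if }r=0,
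\end{alignat*}
which is (iv).
\end{proof}

\begin{remark}[The physical variables]
As for the data of \cite{OO}, only $\partial_xR_+$ blows up when $n$ is large. Indeed, $|w_-|\le\eta$ at $t_0$, and $d-C\epsilon\ge C\epsilon=4\eta$. The Lipschitz bound of Section \ref{sec:proofbounds} and Theorem \ref{thm:bounds}(c) then give
\[
\Phi(|w_-|+\eta)\ge\Phi(2\eta)-\frac{1+\eta}{1-4\eta}\,\Phi(4\eta)\qquad\text{on }[t_0,T_n)\times S^1 .
\]
As $\eta\to0$, the right-hand side tends to $(\log2)/r$ if $r>0$ and to $\infty$ if $r=0$. So $w_-$ and $\partial_xR_-$ are bounded. Consequently $\partial_xL$ and $\partial_x\theta$ both blow up, and with them $\partial_x\rho$ and $\partial_xu^x$.
\end{remark}

\begin{remark}[General small data]
Theorem \ref{thm:bounds}(b) and \eqref{eq:Phiprop} give $\log(T/t_0)\ge\Phi(d+C\epsilon)-1$. By Sobolev embedding, smooth data of small size $\epsilon_1$ in $H^s$, $s\ge2$, therefore have $T\ge c_0\epsilon_1^{-1/r}$ if $r>0$ and $T\ge c_0e^{c_0/\epsilon_1}$ if $r=0$, for some $c_0>0$. These are the lifespan bounds of \cite[Theorem 2]{OO}. The data \eqref{eq:data} show that they are sharp up to constants for every $s\ge2$, including at the critical rate. We do not reprove the Sobolev estimate in that second theorem or its extension to solutions without symmetry.
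\end{remark}

\end{document}
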